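\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Spectral Expansions of Isotropic Tensor-Valued Random Fields by Averaging over Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Malyarenko and Ostoja-Starzewski on the correlation tensor of a homogeneous and isotropic random field of symmetric rank $2$ tensors. The proof averages Bochner's formula over the orthogonal group, diagonalises one $6\times 6$ matrix by blocks, and differentiates $\sin t/t$ four times. It also corrects three coefficients in the original statement. The spectral expansions of the vector and tensor fields themselves follow.
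\end{abstract}

\section{Introduction}

In a material with random microstructure, the stress, the strain and the conductivity are random fields of symmetric rank $2$ tensors. If the material has no preferred place or direction, these fields are homogeneous and isotropic. To model or simulate them, one has to know which functions can be their correlation tensors.

Symmetry gives a part of the answer. Robertson \cite{Robertson} showed that the correlation tensor of an isotropic vector field is described by two functions of the distance, and Lomakin \cite{Lomakin} showed that five are needed for the stress. These functions are not arbitrary, because a correlation tensor is nonnegative-definite. The admissible ones were found by Schoenberg \cite{Schoenberg} for scalars and by Yaglom \cite{Yaglom} for vectors.

The symmetric rank $2$ case is the main result of Malyarenko and Ostoja-Starzewski \cite{MO}. Their answer involves three measures and a function with values in an elliptic region. They expand an equivariant spectral density in a basis of $21$ rank $4$ tensors built from Godunov--Gordienko coefficients, find the extreme points of a convex compact set, integrate by means of spherical harmonics, and convert the result to Lomakin's tensors. The later accounts \cite{LM,Survey} also proceed through an equivariant density and a convex compact set; see also the monograph \cite{Book}.

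In this paper we prove the same theorem without any of these steps. Apart from two recurrences for Bessel functions, the only result quoted in its proof is the matrix form of Bochner's theorem, which is also the starting point of \cite{MO}.

The ingredients have a history. Averaging over rotations is the device of \cite{Schoenberg}. Splitting a tensor according to its behaviour under rotations about the wave vector is the scalar--vector--tensor, or helicity, decomposition of cosmology, which goes back to Lifshitz \cite{Lifshitz}. It has been applied to correlations of rank $2$ tensors by Desjacques et al.\ \cite{DCSS}, Lema\^{\i}tre \cite{Lemaitre}, and Vlah, Chisari and Schmidt \cite{VCS}; these are the arguments closest to ours. Related representations for fields of irreducible type were obtained by Ogura \cite{Ogura}. The angular integrals we need are standard, see for example \cite[Appendix~A]{Desjacques}. Our contribution is to arrange these ideas so that they apply directly to an arbitrary spectral measure. No equivariant density has to be constructed, and positivity is inherited at each step. The elliptic region and the condition on the atoms then take a few lines each.

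Section~\ref{sec:2} contains the notation and the statements, and Section~\ref{sec:3} the proofs. In Section~\ref{sec:4} we show that our correction to the table in \cite{MO} is necessary, and comment on higher ranks.

\section{Preliminaries}\label{sec:2}

Let $\be_1,\be_2,\be_3$ be the standard basis of $\mathbb{R}^3$. We consider two Euclidean spaces $V$, each with an orthogonal representation $U$ of $O(3)$:
\begin{itemize}
\item the \emph{vector case}, $V=\mathbb{R}^3$ and $U(k)=k$;
\item the \emph{tensor case}, where $V=\mathsf{S}^2(\mathbb{R}^3)$ is the space of real symmetric $3\times3$ matrices, $(X,Y)=\tr(XY)$, and $U(k)X=kXk^{\top}$.
\end{itemize}
Put $\be_{ij}=\frac12(\be_i\be_j^{\top}+\be_j\be_i^{\top})$. The letter $s$ stands for an index $i$ in the vector case and for a pair $ij$ in the tensor case, so that $X_s=(X,\be_s)$. We regard $X\otimes Y$ as the operator $Z\mapsto(Y,Z)X$. For an operator $G$ on $V$ we write
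\[
G_{ss'}=(G\be_{s'},\be_s),\qquad k\cdot G=U(k)GU(k)^{-1}.
\]

\begin{definition}
A second-order mean-square continuous $V$-valued random field $T(\bx)$, $\bx\in\mathbb{R}^3$, is \emph{homogeneous} if its mean $E$ is constant and its correlation tensor $\mathsf{E}[(T(\bx)-E)\otimes(T(\by)-E)]$ is a function $R(\bx-\by)$. It is also \emph{isotropic} if
\begin{equation}\label{eq:iso}
U(k)E=E,\qquad R(k\bxi)=k\cdot R(\bxi),\qquad k\in O(3).
\end{equation}
\end{definition}

We use two classical theorems. The second is needed only for Theorems~\ref{th:1} and~\ref{th:3}.

\emph{The Bochner--Cram\'er theorem} \cite{Cramer,Yaglom}. The correlation tensor of a homogeneous field is $R(\bxi)=\int_{\mathbb{R}^3}\mathrm{e}^{\mathrm{i}(\bp,\bxi)}\dd F(\bp)$, where $F$ is a finite Borel measure whose values are Hermitian nonnegative-definite operators on the complexification of $V$.

\emph{Karhunen's theorem} \cite{Karhunen}. Let $\mu$ be a $\sigma$-finite measure, let $g_t\in L^2(\mu)$ be real functions, and let $X_t$ be centred real random variables with $\mathsf{E}[X_tX_{t'}]=\int g_tg_{t'}\dd\mu$. Then, possibly on an enlarged probability space, $X_t=\int g_t\dd Z$ for a centred real orthogonally scattered random measure $Z$ with control measure $\mu$.

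The spherical Bessel functions satisfy $j_0(t)=\sin t/t$ and
\begin{equation}\label{eq:rec}
(t^{-m}j_m)'=-t^{-m}j_{m+1},\qquad (2m+1)j_m/t=j_{m-1}+j_{m+1}.
\end{equation}
When the argument of $j_m$ is omitted below, it is $t=\lambda\rho$, where $\rho=\|\bxi\|$. Using the second relation in (\ref{eq:rec}), put
\begin{equation}\label{eq:abc}
\alpha=\frac{j_1}{t}=\frac{j_0+j_2}{3},\quad
\gamma=\frac{j_3}{t}=\frac{j_2+j_4}{7},\quad
\beta=\frac{j_2}{t^2}=\frac{\alpha+\gamma}{5}.
\end{equation}
Let $\bnu=\bxi/\rho$; if $\bxi=\mathbf{0}$, any unit vector will do.

For a unit vector $\bom$, let $P=\bom\bom^{\top}$ and $Q=I-P$. Lomakin's tensors $L^q=L^q(\bom)$ are
\[
\begin{aligned}
L^1_{ij\ell m}&=\delta_{ij}\delta_{\ell m},\qquad
L^2_{ij\ell m}=\delta_{i\ell}\delta_{jm}+\delta_{im}\delta_{j\ell},\\
L^3_{ij\ell m}&=P_{j\ell}\delta_{im}+P_{im}\delta_{j\ell}+P_{i\ell}\delta_{jm}+P_{jm}\delta_{i\ell},\\
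L^4_{ij\ell m}&=P_{ij}\delta_{\ell m}+P_{\ell m}\delta_{ij},\qquad
L^5_{ij\ell m}=P_{ij}P_{\ell m}.
\end{aligned}
\]
Define operators $D^n=D^n(\bom)$ on $V$ as follows. In the vector case, $D^1=Q/2$ and $D^2=P$. In the tensor case,
\begin{equation}\label{eq:D}
\begin{aligned}
D^1X&=PXQ+QXP,\qquad D^2X=\tfrac23\bigl(QXQ-\tfrac12\tr(QX)Q\bigr),\\
D^3&=\tfrac12v_1\,Q\otimes Q+v_2(P\otimes Q+Q\otimes P)+(1-v_1)P\otimes P,
\end{aligned}
\end{equation}
where $(v_1,v_2)=\mathbf{v}(\lambda)$ is the function that appears in Theorem~\ref{th:2}.

Let $S^w_u$, $u\geqslant0$, $|w|\leqslant u$, be real spherical harmonics, orthonormal for the area measure $\mathrm{d}\Omega$ on $S^2$. Order the triples $a=(u,w,s)$ lexicographically and put
\begin{equation}\label{eq:b}
b^n_{uws,\,u'w's'}=\mathrm{i}^{u-u'}\int_{S^2}S^w_u(\bom)S^{w'}_{u'}(\bom)D^n_{ss'}(\bom)\dd\Omega.
\end{equation}
In \cite{MO} these integrals of polynomials are rewritten, by Gaunt's formula, as sums of Godunov--Gordienko coefficients. We take (\ref{eq:b}) as the definition and do not need those sums. We shall see that $b^n$ is real and has a lower triangular Cholesky factor $\Lambda^n$. Only $b^3$ and $\Lambda^3$ depend on $\lambda$.

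The theorems are numbered as in \cite{MO}. In Theorems~\ref{th:1} and~\ref{th:3}, $(r,\theta,\varphi)$ are the spherical coordinates of $\bx$, and the $Z^n_a$ are centred, real, mutually uncorrelated, orthogonally scattered random measures on $[0,\infty)$, with $Z^n_a$ controlled by $\Phi_n$. They may be defined on an enlarged probability space. The series converge in mean square.

\begin{theorem}\label{th:1}
For a homogeneous and isotropic field in the vector case, there are finite measures $\Phi_1,\Phi_2$ on $[0,\infty)$ with $\Phi_1(\{0\})=2\Phi_2(\{0\})$, and random measures $Z^n_a$, such that
\[
T_i(\bx)=2\sqrt{\pi}\sum_{n=1}^2\sum_{u=0}^{\infty}\sum_{w=-u}^uS^w_u(\theta,\varphi)
\sum_{a\leqslant(u,w,i)}\Lambda^n_{uwi,a}\int_0^{\infty}j_u(\lambda r)\dd Z^n_a(\lambda).
\]
\end{theorem}

\begin{theorem}\label{th:2}
A homogeneous and isotropic field in the tensor case has mean $E_{ij}=C\delta_{ij}$, $C\in\mathbb{R}$, and correlation tensor
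\begin{equation}\label{eq:main}
R_{ij\ell m}(\bxi)=\sum_{n=1}^3\int_0^{\infty}\sum_{q=1}^5N_{nq}(\lambda,\rho)L^q_{ij\ell m}(\bnu)\dd\Phi_n(\lambda).
\end{equation}
Here the $N_{nq}$ are listed in Table~\ref{tab:N}, the $\Phi_n$ are finite measures on $[0,\infty)$ with
\begin{equation}\label{eq:atoms}
\Phi_2(\{0\})=\frac32\Phi_1(\{0\}),\qquad\Phi_3(\{0\})\geqslant\frac27\sum_{n=1}^3\Phi_n(\{0\}),
\end{equation}
and $\mathbf{v}(\lambda)$ is a measurable function, defined $\Phi_3$-almost everywhere, with values in the region
\begin{equation}\label{eq:ellipse}
4(v_1-1/2)^2+8v_2^2\leqslant1.
\end{equation}
Conversely, all such $C$, $\Phi_n$ and $\mathbf{v}$ arise from a homogeneous and isotropic field.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The functions $N_{nq}(\lambda,\rho)$, with $\kappa=2-v_1-4v_2$. The coefficient of $j_4$ in the starred rows differs from that in \cite{MO}; see Section~\ref{sec:4}.}\label{tab:N}
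\smallskip
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
$n$&$q$&$N_{nq}$&The same, expanded by (\ref{eq:abc})\\
\hline
1&1&$-2\beta$&$-\frac2{15}j_0-\frac4{21}j_2-\frac2{35}j_4$\\
1&2*&$\alpha-2\beta$&$\frac15j_0+\frac17j_2-\frac2{35}j_4$\\
1&3&$2\gamma-\frac12j_2$&$-\frac3{14}j_2+\frac27j_4$\\
1&4&$2\gamma$&$\frac27(j_2+j_4)$\\
1&5&$-2j_4$&$-2j_4$\\
\hline
2&1&$\frac13(-j_0+2\alpha+\beta)$&$-\frac4{45}j_0+\frac{16}{63}j_2+\frac1{105}j_4$\\
2&2*&$\frac13(j_0-2\alpha+\beta)$&$\frac2{15}j_0-\frac4{21}j_2+\frac1{105}j_4$\\
2&3&$\frac13(j_2-\gamma)$&$\frac27j_2-\frac1{21}j_4$\\
2&4&$-\frac13(j_2+\gamma)$&$-\frac8{21}j_2-\frac1{21}j_4$\\
2&5&$\frac13j_4$&$\frac13j_4$\\
\hline
3&1&$\frac{v_1}2j_0+(2v_2-v_1)\alpha+\frac{\kappa}2\beta$&$\frac{2v_1+8v_2+1}{15}j_0+\frac{-8v_1+10v_2+2}{21}j_2+\frac{\kappa}{70}j_4$\\
3&2*&$\frac{\kappa}2\beta$&$\frac{\kappa}{30}j_0+\frac{\kappa}{21}j_2+\frac{\kappa}{70}j_4$\\
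3&3&$-\frac{\kappa}2\gamma$&$-\frac{\kappa}{14}(j_2+j_4)$\\
3&4&$(\frac{v_1}2-v_2)j_2-\frac{\kappa}2\gamma$&$\frac{4v_1-5v_2-1}7j_2-\frac{\kappa}{14}j_4$\\
3&5&$\frac{\kappa}2j_4$&$\frac{\kappa}2j_4$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{th:3}
For the field of Theorem~\ref{th:2}, there are random measures $Z^n_a$ such that
\[
\begin{aligned}
T_{ij}(\bx)=C\delta_{ij}+2\sqrt{\pi}&\sum_{n=1}^3\sum_{u=0}^{\infty}\sum_{w=-u}^uS^w_u(\theta,\varphi)\\
&\times\sum_{a\leqslant(u,w,ij)}\int_0^{\infty}j_u(\lambda r)\Lambda^n_{uwij,a}(\lambda)\dd Z^n_a(\lambda).
\end{aligned}
\]
\end{theorem}

\section{Proofs}\label{sec:3}

We begin with a lemma that covers both cases. Let $\mathrm{d}k$ be the Haar probability measure on $O(3)$.

\begin{lemma}\label{lem:1}
The correlation tensors of homogeneous and isotropic fields are exactly the functions
\begin{equation}\label{eq:G}
R(\bxi)=\int_{O(3)}\int_0^{\infty}\cos\bigl(\lambda(k\be_3,\bxi)\bigr)\,k\cdot\mathrm{d}G(\lambda)\dd k,
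\end{equation}
where $G$ is a finite measure on $[0,\infty)$ whose values are symmetric nonnegative-definite operators on $V$. One may choose $G$ so that its values are invariant under rotations about $\be_3$, and $G(\{0\})$ is invariant under $O(3)$.
\end{lemma}

\begin{proof}
Since $U(-I)=\pm\id$, equation (\ref{eq:iso}) shows that $R$ is even. It is also real. Hence the Bochner--Cram\'er formula may be written as $R(\bxi)=\int\cos(\bp,\bxi)\dd F(\bp)$ with $F$ replaced by its real part, which is symmetric and nonnegative-definite. By (\ref{eq:iso}),
\[
R(\bxi)=\int_{O(3)}k\cdot R(k^{-1}\bxi)\dd k
=\int_{O(3)}\int_{\mathbb{R}^3}\cos(k\bp,\bxi)\,k\cdot\mathrm{d}F(\bp)\dd k.
\]
Let $k_{\bp}$ be the reflection that exchanges $\bp$ and $\|\bp\|\be_3$, or the identity if these vectors coincide. It is a Borel function of $\bp$. Integrate over $k$ first and substitute $kk_{\bp}$ for $k$. This gives (\ref{eq:G}) with
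\[
G(B)=\int_{\|\bp\|\in B}k_{\bp}\cdot\mathrm{d}F(\bp).
\]
If $h\be_3=\be_3$, substituting $kh$ for $k$ shows that (\ref{eq:G}) is unchanged when $G$ is replaced by $h\cdot G$. We may therefore replace $G$ by its average over the rotations about $\be_3$. At $\lambda=0$ the cosine equals $1$, so in the same way we may replace $G(\{0\})$ by its average over $O(3)$.

Conversely, $\cos(\bp,\bx-\by)$ is a nonnegative-definite kernel for each $\bp$. So (\ref{eq:G}) defines a continuous nonnegative-definite kernel $R(\bx-\by)$, which is the correlation tensor of a Gaussian field. It satisfies (\ref{eq:iso}) by the invariance of $\mathrm{d}k$.
\end{proof}

Let $\mathcal{R}(\phi)$ be the $2\times2$ matrix of rotation by $\phi$. We use two facts of linear algebra. A matrix that commutes with a block-diagonal matrix whose blocks have disjoint spectra is itself block-diagonal. A symmetric $2\times2$ matrix that commutes with $\mathcal{R}(\pi/2)$ is scalar.

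In each case these facts will give $\mathrm{d}G=\sum_nD^n(\be_3)\dd\Phi_n$. Since $k\cdot D^n(\be_3)=D^n(k\be_3)$, and $k\be_3$ is uniformly distributed on $S^2$, equation (\ref{eq:G}) then reads
\begin{equation}\label{eq:RD}
R(\bxi)=\sum_n\int_0^{\infty}\langle D^n\rangle\dd\Phi_n(\lambda),\qquad
\langle f\rangle=\frac1{4\pi}\int_{S^2}\cos\bigl(\lambda(\bom,\bxi)\bigr)f(\bom)\dd\Omega.
\end{equation}

\subsection{Proof of Theorem~\ref{th:1}}\label{sub:1}

Taking $k=-I$ in (\ref{eq:iso}) gives $E=\mathbf{0}$. The rotation by $\phi$ about $\be_3$ acts as $\mathcal{R}(\phi)\oplus1$. With $\phi=\pi/2$, the two facts above give $G=\frac12\Phi_1I_2\oplus\Phi_2$ for finite measures $\Phi_1,\Phi_2$, and hence (\ref{eq:RD}). The invariant operator $G(\{0\})$ has equal diagonal entries, so $\Phi_1(\{0\})=2\Phi_2(\{0\})$.

The rest of the argument uses only (\ref{eq:RD}), the evenness of $D^n(\bom)$, and the bounds $0\leqslant D^n\leqslant\id$. We write it for a general index $s$.

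The matrix $b^n$ is the Gram matrix of the functions $\mathrm{i}^uS^w_u(\bom)D^n(\bom)^{1/2}\be_s$ on $S^2$. It is real, because the integral in (\ref{eq:b}) vanishes when $u-u'$ is odd. Each index has finitely many predecessors, so the Gram--Schmidt process gives a real lower triangular $\Lambda^n$ with $\Lambda^n(\Lambda^n)^{\top}=b^n$. A function that depends linearly on its predecessors produces a zero column. The entries of $\Lambda^n$ are Borel functions of those of $b^n$, hence measurable in $\lambda$.

Put $\psi_{uw}(\bx,\lambda)=2\sqrt{\pi}j_u(\lambda r)S^w_u(\theta,\varphi)$. The classical plane wave expansion says that
\[
\Psi^N_{\bx}(\bom)=\sum_{u\leqslant N}\sum_w\mathrm{i}^u\psi_{uw}(\bx,\lambda)S^w_u(\bom)
\]
are the Fourier partial sums of the unit vector $\mathrm{e}^{\mathrm{i}\lambda(\bom,\bx)}/(2\sqrt{\pi})$ of $L^2(S^2)$. Take a copy of $[0,\infty)$ with the measure $\Phi_n$ for each pair $(n,a)$, and let $\mu$ be the resulting measure on their disjoint union. Define
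\[
g^N_{s,\bx}(n,a,\lambda)=\sum_{u\leqslant N}\sum_w\psi_{uw}(\bx,\lambda)\Lambda^n_{uws,a}(\lambda).
\]
By (\ref{eq:b}),
\[
\int g^N_{s,\bx}\,g^M_{s',\by}\dd\mu
=\sum_n\int_0^{\infty}\int_{S^2}\Psi^N_{\bx}\,\overline{\Psi^M_{\by}}\,D^n_{ss'}\dd\Omega\dd\Phi_n(\lambda).
\]
The inner integral is at most $1$ in modulus. As $N,M\to\infty$, it tends to $\langle D^n_{ss'}\rangle$ with $\bxi=\bx-\by$, since $D^n$ is even. By dominated convergence and (\ref{eq:RD}), the left-hand side tends to $R_{ss'}(\bx-\by)$.

Taking $(s',\by)=(s,\bx)$, we see that $g^N_{s,\bx}$ is a Cauchy sequence in $L^2(\mu)$. The limits $g_{s,\bx}$ have inner products $R_{ss'}(\bx-\by)$. Karhunen's theorem gives
\begin{equation}\label{eq:field}
T_s(\bx)-E_s=\int g_{s,\bx}\dd Z=\lim_{N\to\infty}\int g^N_{s,\bx}\dd Z
\end{equation}
in mean square. If $Z^n_a$ is the restriction of $Z$ to the copy $(n,a)$, this is the required expansion.

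\subsection{Proof of Theorem~\ref{th:2}}

The mean commutes with every orthogonal matrix, so $E=CI$. Take $G$ from Lemma~\ref{lem:1}; nothing from Subsection~\ref{sub:1} is needed.

\emph{The three measures and the ellipse.} Let $\bom=\be_3$. In the orthonormal basis
\[
\frac{Q}{\sqrt2},\ P;\qquad\sqrt2\,\be_{13},\ \sqrt2\,\be_{23};\qquad\frac{\be_{11}-\be_{22}}{\sqrt2},\ \sqrt2\,\be_{12}
\]
of $V$, the rotation by $\phi$ about $\be_3$ acts as $I_2\oplus\mathcal{R}(\phi)\oplus\mathcal{R}(2\phi)$. For $\phi=\pi/2$ the three blocks have spectra $\{1\}$, $\{\pm\mathrm{i}\}$ and $\{-1\}$, so $G$ is block-diagonal. The angles $\pi/2$ and $\pi/4$ show that its second and third blocks are scalar. Thus
\begin{equation}\label{eq:blocks}
G=G_0\oplus\Phi_1I_2\oplus\tfrac23\Phi_2I_2,
\end{equation}
where $\Phi_1,\Phi_2$ are finite measures and the values of $G_0$ are nonnegative-definite $2\times2$ matrices.

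Put $\Phi_3=\tr G_0$. It dominates the entries of $G_0$, so there is a density
\[
\frac{\mathrm{d}G_0}{\mathrm{d}\Phi_3}=\begin{pmatrix}v_1&\sqrt2\,v_2\\ \sqrt2\,v_2&1-v_1\end{pmatrix},
\]
which is nonnegative-definite $\Phi_3$-almost everywhere. A symmetric $2\times2$ matrix of trace $1$ is nonnegative-definite if and only if its determinant is nonnegative. Here this means $2v_2^2\leqslant v_1(1-v_1)$, which is (\ref{eq:ellipse}).

By (\ref{eq:D}), $D^1$ and $\frac32D^2$ are the orthogonal projections onto the second and third blocks, and $D^3$ is the above density acting in the first block. Hence $\mathrm{d}G=\sum_nD^n(\be_3)\dd\Phi_n$, and (\ref{eq:RD}) holds.

\emph{The atoms.} Write $\phi_n=\Phi_n(\{0\})$. The matrices $\sqrt2\,\be_{13}$, $\sqrt2\,\be_{12}$ and $(\be_{11}-\be_{33})/\sqrt2$ have the same eigenvalues, so the invariant quadratic form $G(\{0\})$ takes the same value on all three. By (\ref{eq:blocks}), the first two give $\phi_1=\frac23\phi_2$. The third is
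\[
\frac{Q/2-P}{\sqrt2}+\frac{\be_{11}-\be_{22}}{2\sqrt2},
\]
with components of squared norm $\frac34$ in the first block and $\frac14$ in the last. Since $G_0(\{0\})\leqslant\phi_3I_2$, we obtain $\phi_1\leqslant\frac34\phi_3+\frac14\phi_1$. Thus $\phi_3\geqslant\phi_1=\frac25(\phi_1+\phi_2)$, and (\ref{eq:atoms}) follows.

\emph{The table.} As operators, Lomakin's tensors are
\begin{gather*}
L^1=I\otimes I,\qquad L^2X=2X,\qquad L^3X=2(PX+XP),\\
L^4=P\otimes I+I\otimes P,\qquad L^5X=(P\otimes P)X=PXP.
\end{gather*}
Substituting $Q=I-P$ in (\ref{eq:D}), we find
\begin{equation}\label{eq:DL}
\begin{aligned}
D^1&=\tfrac12L^3-2L^5,\\
D^2&=\tfrac13(-L^1+L^2-L^3+L^4+L^5),\\
D^3&=\tfrac12v_1L^1+(v_2-\tfrac12v_1)L^4+\tfrac12\kappa L^5.
\end{aligned}
\end{equation}
Let $h_m(\by)=\|\by\|^{-m}j_m(\|\by\|)$. Then $h_0(\by)=\frac1{4\pi}\int_{S^2}\cos(\bom,\by)\dd\Omega$, and $\partial_ih_m=-y_ih_{m+1}$ by (\ref{eq:rec}). Differentiating $h_0$ twice and four times at $\by=\lambda\bxi$ gives
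\[
\langle\omega_i\omega_j\rangle=\alpha\delta_{ij}-j_2\nu_i\nu_j,\qquad
\langle L^5\rangle=\beta(L^1+L^2)-\gamma(L^3+L^4)+j_4L^5.
\]
Here and in the next display, the tensors on the right are taken at $\bnu$. From $\langle1\rangle=j_0$ and the first of these formulae,
\begin{gather*}
\langle L^1\rangle=j_0L^1,\qquad\langle L^2\rangle=j_0L^2,\\
\langle L^3\rangle=2\alpha L^2-j_2L^3,\qquad\langle L^4\rangle=2\alpha L^1-j_2L^4.
\end{gather*}
Inserting the five averages in (\ref{eq:DL}) yields $\langle D^n\rangle=\sum_qN_{nq}L^q(\bnu)$, with $N_{nq}$ as in the third column of Table~\ref{tab:N}. So (\ref{eq:RD}) is (\ref{eq:main}).

Conversely, for any finite measures $\Phi_n$ and any measurable $\mathbf{v}$ satisfying (\ref{eq:ellipse}), the measure $\mathrm{d}G=\sum_nD^n(\be_3)\dd\Phi_n$ is nonnegative-definite. Lemma~\ref{lem:1} gives a centred field with correlation tensor (\ref{eq:main}), and we add $CI$ to it.

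\subsection{Proof of Theorem~\ref{th:3}}

We have just established (\ref{eq:RD}) in the tensor case. The operators (\ref{eq:D}) are even in $\bom$, and their block form shows that $0\leqslant D^n\leqslant\id$. Hence (\ref{eq:field}) holds with $s=ij$ and $E_{ij}=C\delta_{ij}$.

\section{Concluding remarks}\label{sec:4}

Table~\ref{tab:N} agrees with the table in the February 2014 preprint of \cite{MO}, except in three places. (We have not compared it with the journal version or with \cite{Book}.) The preprint gives the coefficients of $j_4$ in $N_{12}$, $N_{22}$ and $N_{32}$ as $\frac{26}{35}$, $-\frac{13}{105}$ and $-\frac{13\kappa}{70}$. In other words, it has $N_{n2}-\frac25N_{n5}$ in place of $N_{n2}$. The source of the difference is the coefficient of $L^2$ in its tensor $M^5$, which is printed as $-13/(2\sqrt{70})$ and should be $1/(2\sqrt{70})$.

The theorem is false without this correction. Let $R$ be given by (\ref{eq:main}) with $\Phi_2$ the unit mass at $\lambda=1$ and $\Phi_1=\Phi_3=0$. The coefficient of $L^5$ in $R$ is $j_4(\rho)/3$, and $\sum_{i,\ell}R_{ii\ell\ell}=0$ because $D^2I=0$. The five tensors $L^q$ are linearly independent, since by (\ref{eq:DL}) they span the five-dimensional space of operators of the form (\ref{eq:blocks}). So if $R$ had an expansion with the printed table, then $R+\frac2{15}j_4(\rho)L^2$ would have an expansion with ours, and would be a correlation tensor. The trace of the corresponding field would have correlation function $\frac45j_4(\rho)$. This is impossible, because $j_4$ vanishes at $0$ but not identically.

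Lemma~\ref{lem:1} holds with the same proof for any invariant subspace $V$ of $(\mathbb{R}^3)^{\otimes r}$, and one may average $G$ over the whole stabiliser $O(2)$ of $\be_3$. Only real scalars commute with a real irreducible representation of $O(2)$. By Schur's lemma, $G$ therefore consists of one nonnegative-definite real $m\times m$ block for each irreducible representation of $O(2)$ that occurs in $V$ with multiplicity $m$. Among such operators of unit trace, the extreme points are those with a single nonzero block, of rank one. They form finitely many real projective spaces $\mathbb{RP}^{m-1}$.

This accounts for the two points and the ellipse found in \cite{MO}, where the multiplicities are $1,1,2$. It also confirms the conjecture made there that the set of extreme points has finitely many components. The components need not be points or ellipsoids, however. Fully symmetric rank $4$ tensors are quartic forms in $x,y,z$, and the $O(2)$-invariant ones are spanned by $z^4$, $z^2(x^2+y^2)$ and $(x^2+y^2)^2$. In this case one component is $\mathbb{RP}^2$, which is not homeomorphic to a sphere.

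\end{document}
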